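\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HN}{\pi^{\rm HN}}
\newcommand{\Mup}{\overline{\mathcal M}}
\newcommand{\Mlow}{\underline{\mathcal M}}

\title{Uniqueness of optimal martingale couplings for power costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu,\nu$ be probability measures on the real line in the convex order, with $\nu$ atomless. We prove that for every $\rho>0$ other than $1$ and $2$ such that $\nu$ has a moment of order $\rho$, the integral of $|y-x|^\rho$ has exactly one maximizer and exactly one minimizer among the martingale couplings between $\mu$ and $\nu$. For $\rho>1$, the optimal kernels may charge three points, and uniqueness was known only for special marginals. We derive it from a general criterion, which weakens the martingale Spence--Mirrlees condition by asking a certain map to be at most two-to-one instead of one-to-one. We then turn to the question, raised by numerical experiments of Jourdain and Shao, whether the Hobson--Neuberger coupling, which is the maximizer for $\rho=1$, is optimal for other powers $\rho\ne2$. For Gaussian, exponential and log-normal marginals, it is optimal for none. For irreducible atomless marginals supported on intervals, if its two branches overlap, it is optimal for at most two other powers, unless its increment has constant modulus.
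\end{abstract}

\section{Introduction}

Let ${\cal P}_q(\R)$ be the set of probability measures on $\R$ with a finite moment of order $q$. Throughout the paper, $\mu,\nu\in{\cal P}_1(\R)$ are in the convex order, written $\mu\le_{cx}\nu$. According to Strassen \cite{St65}, this is the condition under which the set of martingale couplings
$$\Pi_M(\mu,\nu)=\left\{\pi(dx,dy)=\mu(dx)\pi_x(dy)\ :\ \int_\R\pi_x\,\mu(dx)=\nu\ \mbox{ and }\ \int_\R y\,\pi_x(dy)=x\ \ \mu(dx)\mbox{-a.e.}\right\}$$
is not empty. For $\rho>0$ and $\nu\in{\cal P}_{\rho\vee1}(\R)$, we study the couplings that achieve
$$\Mup_\rho^\rho(\mu,\nu)=\sup_{\pi\in\Pi_M(\mu,\nu)}\int|y-x|^\rho\pi(dx,dy)\quad\mbox{and}\quad\Mlow_\rho^\rho(\mu,\nu)=\inf_{\pi\in\Pi_M(\mu,\nu)}\int|y-x|^\rho\pi(dx,dy).$$
Such couplings exist because $\Pi_M(\mu,\nu)$ is weakly compact \cite{BeHePe13}. For $\rho=2$, all martingale couplings have the same cost. For the other powers, we ask whether the optimizers are unique and whether they depend on $\rho$. In classical transport on the line, both questions have a simple answer: the comonotone coupling is the only minimizer for every $\rho>1$.

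The case $\rho=1$ goes back to Hobson and Neuberger \cite{HoNe} for the maximum and to Hobson and Klimmek \cite{HoKl} for the minimum. When $\mu$ is atomless, Beiglb\"ock and Juillet \cite[Theorems 7.3 and 7.4]{BeJu16} prove that both optimizers are unique. The maximizer is then the Hobson--Neuberger coupling
\begin{equation}\label{eq:HN}
\HN=\int_\R\left(\frac{g(x)-x}{g(x)-f(x)}\,\delta_{(x,f(x))}+\frac{x-f(x)}{g(x)-f(x)}\,\delta_{(x,g(x))}\right)\mu(dx),
\end{equation}
where the branches $f$ and $g$ are non-decreasing, $f(x)\le x\le g(x)$, and the integrand means $\delta_{(x,x)}$ when $f(x)=g(x)$. Still for atomless $\mu$, uniqueness was extended to $\rho\in(0,1)$ by Lim \cite{Lim} for the minimum and by Jourdain and Shao \cite[Proposition 2.9]{JoSh} for the maximum. It also holds for costs satisfying the martingale Spence--Mirrlees condition, that $\partial^3_{xyy}c$ is everywhere positive or everywhere negative \cite{BeJu16,HeTo,BeHeTo}. In all these cases, when $\mu$ is atomless, the part of an optimal kernel that moves has two atoms, and a law on two given points is determined by its mean.

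This mechanism is not available for $\rho>1$. An optimal kernel may then charge three points, as shown for $\rho=4$ in \cite[Section 7.3.2]{BeJu16}. The laws with a given mean on three points form a segment, so knowledge of the support leaves a free weight for each $x$. To our knowledge, uniqueness for $\rho>1$ has only been obtained for special marginals. Ghoussoub, Kim and Lim \cite{GKL} prove it when $\nu$ is discrete and $\mu$ absolutely continuous. Jourdain and Shao \cite[Proposition 2.19]{JoSh} prove it when the supports of $\mu$ and $\nu$ are separated by large enough gaps, and De March \cite{DeM} constructs particular pairs with a unique optimizer.

Our main result, Theorem \ref{thm:power}, gives uniqueness of both optimizers for all $\rho\notin\{1,2\}$ when $\nu$ is atomless, whatever $\mu$. Together with the known case $\rho=1$, this settles uniqueness for every power when both marginals are atomless. For $\rho>1$, the result is an instance of Theorem \ref{thm:subtwist}, which covers every cost such that $y\mapsto\partial_yc(x',y)-\partial_yc(x,y)$ is at most two-to-one for $x\ne x'$. The proof does not count the points of the kernels. We show that almost every $y$ lies strictly inside the support of at most one kernel, and that this property alone determines a martingale coupling. The passage from a one-to-one to a two-to-one condition is inspired by the subtwist condition of Chiappori, McCann and Nesheim \cite{ChMcNe} in classical transport, where the corresponding supports are the numbered limb systems of Hestir and Williams \cite{HeWi}.

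The dependence on $\rho$ is the question that motivates \cite{JoSh}. For Gaussian, log-normal and exponential marginals, the authors of that paper found numerically that the cost of $\HN$ is extremely close to $\Mup^\rho_\rho(\mu,\nu)$ for $\rho<2$ and to $\Mlow^\rho_\rho(\mu,\nu)$ for $\rho>2$. They proved exact optimality under conditions on the supports and gave finitely supported counterexamples, which leaves these three families undecided. We show that the optimality of $\HN$ for a power $\rho$ forces an integral identity on its increments. For the three families, this identity fails for every $\rho\notin\{1,2\}$ (Corollary \ref{cor:families}). For a large class of marginals, it cannot hold for three such powers unless $|y-x|$ is constant (Theorem \ref{thm:rigid}).

Section \ref{sec:main} contains the statements and Section \ref{sec:proofs} the proofs. We use the following notation and facts.
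\begin{itemize}
\item[(a)] The words increasing and decreasing are meant in the strict sense. We write $F_\eta$ and $F_\eta^{-1}$ for the distribution and quantile functions of $\eta$, $T\#\eta$ for its image by a map $T$, and $\Gamma_x=\{y:(x,y)\in\Gamma\}$ for the fibres of $\Gamma\subset\R^2$.
\item[(b)] The potential functions $u_\eta(x)=\int|y-x|\eta(dy)$ satisfy $u_\mu\le u_\nu$. The pair $(\mu,\nu)$ is irreducible if $I=\{u_\mu<u_\nu\}$ is an interval with $\mu(I)=1$. Then $I$ is the interior of the convex hull of the support of $\nu$.
\item[(c)] In general, let $(I_k)_{k\ge1}$ be the components of $\{u_\mu<u_\nu\}$, $I_0=\{u_\mu=u_\nu\}$ and $\mu_k=\mu|_{I_k}$. There is a decomposition $\nu=\sum_{k\ge0}\nu_k$ such that the elements of $\Pi_M(\mu,\nu)$ are the sums $\sum_{k\geq 0}\pi_k$ with $\pi_k\in\Pi_M(\mu_k,\nu_k)$. Moreover $\pi_0$ is the identity coupling and, for $k\ge1$, $(\mu_k,\nu_k)$ is irreducible with interval $I_k$ after normalization \cite[Theorem A.4]{BeJu16}.
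\end{itemize}

\section{Main results}\label{sec:main}

\subsection{A subtwist condition for martingale couplings}\label{sec:subtwist}

We consider Borel costs $c:\R^2\to\R$ such that
\begin{equation}\label{eq:int}
|c(x,y)|\le A(x)+B(y)\quad\mbox{for some real-valued }A\in L^1(\mu),\ B\in L^1(\nu).
\end{equation}
When $c$ is also continuous, $\pi\mapsto\int c\,d\pi$ is weakly continuous on $\Pi_M(\mu,\nu)$ by uniform integrability, so that it attains its bounds.

\begin{definition}
A cost $c$, differentiable in its second variable, satisfies the \textbf{martingale subtwist condition} if, for all $x\ne x'$, the function $y\mapsto\partial_yc(x',y)-\partial_yc(x,y)$ takes each value at most twice.
\end{definition}

\begin{theorem}\label{thm:subtwist}
Let $c$ satisfy \eqref{eq:int} and the martingale subtwist condition. If $\nu$ has no atom in $\{u_\mu<u_\nu\}$, then $\int c\,d\pi$ has at most one minimizer and at most one maximizer over $\pi\in\Pi_M(\mu,\nu)$.
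\end{theorem}

\begin{remark}\label{rk:costs}
The martingale Spence--Mirrlees condition makes the function in the definition one-to-one. The subtwist condition also holds for smooth costs with $\partial^4_{xyyy}c>0$ everywhere, or $<0$ everywhere, since this function is then strictly convex or strictly concave. Finally, it holds for $c(x,y)=h(y-x)$ when $h'$ is locally absolutely continuous and $h''(z)$ is a strictly monotone function of $|z|>0$. Indeed, $y\mapsto h'(y-x')-h'(y-x)$ is then strictly monotone on each side of $\frac{x+x'}2$. Examples are $|z|^\rho$ for $\rho\in(1,2)\cup(2,+\infty)$, $z^2\ln|z|$, $\cosh z$ and $\sqrt{1+z^2}$.
\end{remark}

Call $y$ an \textbf{inner point} of $S\subset\R$ if $y\in S$ and $\inf S<y<\sup S$. The theorem rests on the next criterion, which involves no cost and no bound on the size of the fibres. Criteria of a different, combinatorial, kind are given by Campi and Martini \cite{CaMa} for countably supported marginals.

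\begin{proposition}\label{prop:inner}
Let $\Gamma\subset\R^2$ be a Borel set such that $\nu$-almost every $y$ is an inner point of at most one fibre $\Gamma_x$. Then at most one $\pi\in\Pi_M(\mu,\nu)$ satisfies $\pi(\Gamma)=1$.
\end{proposition}

The following examples delimit Theorem \ref{thm:subtwist}.

\begin{example}
Let ${\cal U}$ be the uniform law on $[-\frac12,\frac12]$ and $\theta_x=\frac{1-x}2\delta_{-1}+\frac{1+x}2\delta_1$.
\begin{description}
\item[$(i)$] ``At most twice'' cannot be replaced by ``at most three times''. The cost $x^2(1-y^2)(y-x)^2$ has the latter property and is non-negative on $[-1,1]^2$. Let $\mu=\frac12(\delta_0+{\cal U})$ and $\nu=\frac14{\cal U}+\frac34\theta_0$, so that $\{u_\mu<u_\nu\}=(-1,1)$. For each $t\in[0,\frac12]$, the kernels $\pi_0=(\frac12-t){\cal U}+(\frac12+t)\theta_0$ and $\pi_x=t\delta_x+(1-t)\theta_x$, $x\ne0$, define a martingale coupling with zero cost.
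\item[$(ii)$] The assumption on $\nu$ cannot be replaced by the absence of atoms in $\mu$. The cost $xy^3$ satisfies the subtwist condition. For $\mu={\cal U}$ and $\nu=\frac13\delta_0+\frac23\theta_0$, there are infinitely many martingale couplings, all with cost $\int x^2\mu(dx)$.
\item[$(iii)$] Strict convexity of $h$ does not give uniqueness for the cost $h(y-x)$, even for smooth marginals. Let $h(z)=(z^2-1)^2(z^2-4)^2+Mz^2$ with $M$ large. Let $G$ be Gaussian, let $\xi_1,\xi_2,\xi_3$ be centred with respective supports $\{-1,1\}$, $\{-2,2\}$, $\{-1,2\}$, and let $(i,j)$ be uniform on $\{(1,2),(2,3),(3,1)\}$, all these variables being independent. The laws of $(G+\xi_i,G+\xi_i+\xi_j)$ and $(G+\xi_j,G+\xi_i+\xi_j)$ are minimizing martingale couplings with the same marginals. They differ, as one sees by conditioning on the increment being $-2$.
\end{description}
\end{example}

\subsection{Uniqueness for power costs}\label{sec:power}

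\begin{theorem}\label{thm:power}
Let $\rho\in(0,+\infty)\setminus\{1,2\}$ and $\mu\le_{cx}\nu$ with $\nu\in{\cal P}_{\rho\vee1}(\R)$.
\begin{description}
\item[$(i)$] If $\nu$ has no atom in $\{u_\mu<u_\nu\}$, then each of $\Mup_\rho(\mu,\nu)$ and $\Mlow_\rho(\mu,\nu)$ is attained by exactly one martingale coupling.
\item[$(ii)$] If $\mu$ is atomless and $\nu$ is arbitrary, then $\Mlow_\rho(\mu,\nu)$ for $\rho\in(1,2)$, and $\Mup_\rho(\mu,\nu)$ for $\rho>2$, are attained by exactly one martingale coupling.
\end{description}
\end{theorem}

Some assumption on atoms is needed for every $\rho$, by the example in \cite[Section 7.3.1]{BeJu16}. We leave one case open: $\mu$ atomless and $\nu$ with atoms in $\{u_\mu<u_\nu\}$, for the maximum when $\rho\in(1,2)$ and the minimum when $\rho>2$. The power $\rho=1$ has to be excluded from $(i)$.

\begin{example}
Let $\mu=\frac12(\delta_{-1}+\delta_1)$ and let $\nu$ be uniform on $[-1-\sqrt2,1+\sqrt2]$. The martingale couplings are given by $\pi_{\pm1}=(1\pm\phi)\nu$ with $|\phi|\le1$, $\int\phi\,d\nu=0$ and $\int y\phi(y)\nu(dy)=1$. Up to an additive constant, their cost for $\rho=1$ is $\int\phi(y)\,{\rm sign}(y)(|y|-1)^+\nu(dy)$. Since $\int_{\{|y|>1\}}|y|\nu(dy)=1$, every $\phi$ with $|\phi|\le1$ that equals ${\rm sign}$ outside $[-1,1]$ and is orthogonal to the affine functions on $[-1,1]$ gives a maximizer.
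\end{example}

The optimizers considered in \cite{JoSh} thus form a single curve, which extends across the degenerate power $2$.

\begin{corollary}\label{cor:curve}
Let $\mu\le_{cx}\nu$ be atomless with finite moments of all orders. Let $\pi^\rho$ be the coupling attaining $\Mup_\rho(\mu,\nu)$ for $\rho\in(0,2)$ and $\Mlow_\rho(\mu,\nu)$ for $\rho>2$. There is a unique minimizer $\pi^2$ for the cost $(y-x)^2\ln|y-x|$, and $\rho\mapsto\pi^\rho$ is weakly continuous on $(0,+\infty)$.
\end{corollary}

\subsection{Is the Hobson--Neuberger coupling optimal for another power?}\label{sec:HN}

In these terms, the experiments of \cite{JoSh} suggest that $\pi^\rho=\pi^1=\HN$ for all $\rho$.

\begin{definition}
We call $(\mu,\nu)$ \textbf{regular} if it is irreducible and $\mu,\nu$ are atomless with supports that are intervals. We say that the branches of $\HN$ \textbf{overlap} if there is no $m\in\R$ such that $f\le m\le g$ holds $\mu$-a.e. We denote by ${\cal R}(\mu,\nu)$ the set of $\rho\in(0,+\infty)\setminus\{1,2\}$ such that $\nu\in{\cal P}_{\rho\vee1}(\R)$ and $\HN$ attains $\Mup_\rho(\mu,\nu)$ or $\Mlow_\rho(\mu,\nu)$.
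\end{definition}

Overlap is the opposite of the situation of \cite[Proposition 2.19]{JoSh}, where the two branches take their values in disjoint intervals.

\begin{theorem}\label{thm:rigid}
Let $(\mu,\nu)$ be regular and let the branches of $\HN$ overlap. If $\nu=\mu*\frac12(\delta_{-a}+\delta_a)$ for some $a>0$, then ${\cal R}(\mu,\nu)$ contains every $\rho\notin\{1,2\}$ such that $\nu\in{\cal P}_{\rho\vee1}(\R)$. Otherwise ${\cal R}(\mu,\nu)$ has at most two elements.
\end{theorem}

The first alternative was observed in \cite{JoSh}. That paper also shows that, for $\nu\in{\cal P}_2(\R)$, the laws of $(y-x)^2$ under the martingale couplings have an infimum in the convex order, and that a coupling reaching this infimum is optimal for all powers. For the pairs of Theorem \ref{thm:rigid}, the infimum is therefore reached if and only if $\nu=\mu*\frac12(\delta_{-a}+\delta_a)$ for some $a>0$. Information on one tail removes the two possible exceptions.

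\begin{theorem}\label{thm:tails}
Let $(\mu,\nu)$ be regular. The branches of $\HN$ overlap and ${\cal R}(\mu,\nu)=\emptyset$ under either of the following conditions.
\begin{description}
\item[$(i)$] There exist $p>0$ and $0<\sigma_\mu<\sigma_\nu$ such that $-\ln\eta((x,+\infty))\sim(x/\sigma_\eta)^p$ as $x\to+\infty$, for $\eta\in\{\mu,\nu\}$.
\item[$(ii)$] Both supports have left end $0$, and $F_\nu^{-1}(t)/F_\mu^{-1}(t)\to0$ as $t\to0$.
\end{description}
\end{theorem}

Gaussian and centred exponential pairs are regular and satisfy $(i)$, with $p=2$ and $p=1$. Log-normal pairs are regular and satisfy $(ii)$. This gives the following answer.

\begin{corollary}\label{cor:families}
Let $\mu\le_{cx}\nu$ be distinct, non-degenerate, and both Gaussian, both centred exponential or both log-normal. For every $\rho\in(0,+\infty)\setminus\{1,2\}$,
$$\Mlow_\rho^\rho(\mu,\nu)<\int|y-x|^\rho\,\HN(dx,dy)<\Mup_\rho^\rho(\mu,\nu).$$
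\end{corollary}

\begin{remark}
The proof suggests why the failure is hard to see numerically. Under $(i)$, optimality for $\rho=1+r$ would require $\Lambda(r\kappa)=r\Lambda(\kappa)$, where $\kappa>0$ solves $\kappa=\frac{\sigma_\nu}{\sigma_\mu}(1-e^{-\kappa})$ and
\begin{equation}\label{eq:Lambda}
\Lambda(w)=\ln\frac{e^w-1-w}{e^{-w}-1+w}=\frac{2w}3+\frac{w^3}{405}+O(w^5).
\end{equation}
This function is very close to linear. For $\sigma_\nu/\sigma_\mu=7/6$, one has $\kappa\approx0.32$, and the defect $\Lambda(r\kappa)-r\Lambda(\kappa)$ is about $8\cdot10^{-5}(r^3-r)$ for moderate $r$. This is only an indication: we prove no bound on the difference of the costs.
\end{remark}

\section{Proofs}\label{sec:proofs}

A coupling $\sum_k\pi_k$ as in (c) is optimal if and only if each $\pi_k$ is, and the assumptions of Theorems \ref{thm:subtwist} and \ref{thm:power} pass to the components. So \textbf{we assume from now on that $(\mu,\nu)$ is irreducible}, with $I=\{u_\mu<u_\nu\}$, except in the proofs of Proposition \ref{prop:inner} and Corollary \ref{cor:curve}. We use the dual attainment theorem of Beiglb\"ock, Nutz and Touzi, applied to the non-negative reward $A(x)+B(y)-c(x,y)$.

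\begin{lemma}[from Theorems 3.2, 7.4 and Corollary 7.8 of \cite{BeNuTo}]\label{lem:dual}
Let $c$ be Borel and satisfy \eqref{eq:int}. There exist Borel sets ${\cal X}\subset I$ and ${\cal Y}\subset\overline I$ with $\mu({\cal X})=\nu({\cal Y})=1$, a Borel function $\psi:{\cal Y}\to\R$, and affine functions $(\ell_x)_{x\in{\cal X}}$ with coefficients Borel in $x$, such that
$$k_x(y):=c(x,y)-\ell_x(y)\ge\psi(y)\quad\mbox{for all }(x,y)\in{\cal X}\times{\cal Y},$$
and every minimizer of $\int c\,d\pi$ over $\Pi_M(\mu,\nu)$ is concentrated on $\Gamma=\{(x,y)\in{\cal X}\times{\cal Y}:k_x(y)=\psi(y)\}$.
\end{lemma}

In particular, for $x,x'\in{\cal X}$,
\begin{equation}\label{eq:sign}
k_{x'}-k_x\ge0\mbox{ on }\Gamma_x\quad\mbox{and}\quad k_{x'}-k_x\le0\mbox{ on }\Gamma_{x'}.
\end{equation}
No regularity of $\psi$ is needed, thanks to the following elementary fact. Given $S\subset\R$ and $\chi:S\to\R$, call $y\in S$ a \textbf{corner} of $\chi$ if there are two functions on $\R$ that are at least $\chi$ on $S$, are equal to $\chi$ at $y$, and are differentiable at $y$ with different derivatives.

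\begin{lemma}\label{lem:corner}
Any function $\chi:S\to\R$ has at most countably many strict local maxima and at most countably many corners.
\end{lemma}
\begin{proof}
A strict local maximum is the only maximizer of $\chi$ on some interval with rational ends, which gives the first assertion. At a corner $y$, choose a rational $q$ strictly between the two derivatives. Using the function with the smaller derivative to the right of $y$ and the other one to the left, we see that $y$ is a strict local maximum of $z\mapsto\chi(z)-qz$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:subtwist}}

\begin{proof}[Proof of Proposition \ref{prop:inner}]
Let $N$ be a $\nu$-negligible Borel set outside which the assumption holds, and let $\pi,\pi'\in\Pi_M(\mu,\nu)$ be concentrated on $\Gamma$. After discarding a $\mu$-negligible set of $x$, the kernels $\pi_x$ and $\pi'_x$ have mean $x$ and are concentrated on $\Gamma_x\setminus N$. The signed measure $\Delta_x=\pi_x-\pi'_x$ then annihilates the affine functions.

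Let $l(x)\le r(x)$ in $[-\infty,+\infty]$ be the infimum and the supremum of the support of $\pi_x+\pi'_x$. They are Borel functions of $x$. Write $\Delta_x=\Delta_x^i+\Delta_x^e$, where $\Delta_x^i$ is the restriction to $(l(x),r(x))$, so that $\Delta^e_x$ only charges the finite ends of this interval. Set $\Delta^i=\mu(dx)\Delta_x^i(dy)$, $\Delta^e=\mu(dx)\Delta_x^e(dy)$ and $P(x,y)=y$.

\textbf{Step 1: no cancellation at inner points.} The measure $\Delta^i$ is concentrated on the Borel set $\{(x,y)\in\Gamma:y\notin N,\ l(x)<y<r(x)\}$. On this set $y$ is an inner point of $\Gamma_x$, so $P$ is one-to-one. By the Lusin--Souslin theorem, $P$ maps the two parts of a Hahn decomposition of this set to disjoint Borel sets. Hence $P\#|\Delta^i|=|P\#\Delta^i|$. Since $\pi$ and $\pi'$ have the same second marginal, $P\#\Delta^i=-P\#\Delta^e$, and
\begin{equation}\label{eq:tv}
P\#|\Delta^i|\le P\#|\Delta^e|.
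\end{equation}

\textbf{Step 2: the reverse inequality between the masses.} Fix $x$ such that $\Delta_x\ne0$ and drop it from $l$ and $r$. Then $\Delta_x^i\ne0$, because a non-zero measure on at most two points cannot annihilate the affine functions. We denote the total variation norm by $\|\cdot\|$.
\begin{itemize}
\item If $l$ and $r$ are both infinite, then $\|\Delta_x^e\|=0<\|\Delta_x^i\|$.
\item If exactly one is finite, say $l$, then $\int(y-l)\Delta_x^i(dy)=0$, so that $\Delta_x^i$ takes both signs. Hence $\|\Delta_x^e\|=|\Delta_x^i(\R)|<\|\Delta_x^i\|$.
\item If both are finite, let $K_x(y,\cdot)=\frac{r-y}{r-l}\delta_l+\frac{y-l}{r-l}\delta_r$. Then $\Delta_x^e=-\Delta_x^iK_x$, so that $|\Delta_x^e|\le|\Delta_x^i|K_x$ and $\|\Delta_x^e\|\le\|\Delta_x^i\|$. If the norms are equal, then $|\Delta_x^e|=|\Delta_x^i|K_x$.
\end{itemize}

\textbf{Step 3: conclusion.} By Step 2, the total mass of the right-hand side of \eqref{eq:tv} is at most that of the left-hand side. So \eqref{eq:tv} is an equality and $\|\Delta_x^e\|=\|\Delta_x^i\|$ for $\mu$-almost every $x$. For such an $x$ with $\Delta_x\ne0$, we are in the third case and $|\Delta_x^e|=|\Delta_x^i|K_x$. The strict convexity of $\varphi(y)=\sqrt{1+y^2}$ then gives $\int\varphi\,d|\Delta_x^e|>\int\varphi\,d|\Delta_x^i|$. The two sides have the same finite integral against $\mu(dx)$, by the equality in \eqref{eq:tv} and because $P\#|\Delta^i|\le2\nu$. Therefore $\Delta_x=0$ for $\mu$-almost every $x$.
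\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subtwist}]
The assumptions are invariant under $c\mapsto-c$, so we only consider minimizers. We use the objects of Lemma \ref{lem:dual}. Let $y$ be an inner point of $\Gamma_x$ and of $\Gamma_{x'}$, with $x\ne x'$. Then $y\in I$. We claim that $y$ is a corner of $\psi$.

The function $R=k_{x'}-k_x$ vanishes at $y$. If $y$ is not a corner, then $R'(y)=0$. The half-line $(-\infty,y)$ contains a point of $\Gamma_x$ and a point of $\Gamma_{x'}$, and hence a zero of $R$ by \eqref{eq:sign}. The same holds for $(y,+\infty)$. By Rolle's theorem, $R'$ vanishes on each of these half-lines, and so at three points in all. Since $R'$ differs from $\partial_yc(x',\cdot)-\partial_yc(x,\cdot)$ by a constant, this contradicts the subtwist condition.

By Lemma \ref{lem:corner}, the common inner points of two fibres form a countable subset of $I$, which is $\nu$-negligible. Proposition \ref{prop:inner} applies to $\Gamma$.
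\end{proof}

\subsection{Proofs of the results in Section \ref{sec:power}}

The proof of Theorem \ref{thm:power} uses a first-order condition in $x$, which is the idea behind \cite[Theorem 7.1]{BeJu16}. We include the argument because our costs need not be differentiable on the diagonal.

\begin{lemma}\label{lem:first}
In Lemma \ref{lem:dual}, let $c(x,y)=h(y-x)$ with $h$ continuous on $\R$ and $C^1$ on an open set $V$. There is a countable set $E$ such that, for $x\in{\cal X}\setminus E$, $h'$ coincides with an affine function on $(\Gamma_x-x)\cap V$.
\end{lemma}
\begin{proof}
Otherwise, for uncountably many $x$ we can choose $y_1<y_2<y_3$ in $\Gamma_x\cap(x+V)$ on which $h'(\cdot-x)$ is not affine. One of the chosen quadruples $(x,y_1,y_2,y_3)$ is the limit of other ones $(x^n,y_1^n,y_2^n,y_3^n)$ with $x^n\ne x$. By \eqref{eq:sign}, $k_{x^n}-k_x$ has a zero $w_i^n$ between $y_i$ and $y_i^n$. So the second divided difference of $\frac{h(\cdot-x^n)-h(\cdot-x)}{x^n-x}$ at $w_1^n,w_2^n,w_3^n$ vanishes for large $n$. In the limit, the second divided difference of $h'(\cdot-x)$ at $y_1,y_2,y_3$ vanishes, which is a contradiction.
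\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power} $(i)$]
Existence follows from continuity. For $\rho>1$, uniqueness follows from Theorem \ref{thm:subtwist} and Remark \ref{rk:costs}. Let $\rho<1$, $h(z)=\pm|z|^\rho$, and let $\pi,\pi'$ be two minimizers for the cost $h(y-x)$. We take $\Gamma$ from Lemma \ref{lem:dual} and remove from it the points $(x,y)$, $y\ne x$, for which $\pi_x+\pi'_x$ does not charge both $\Gamma_x\cap(-\infty,x)$ and $\Gamma_x\cap(x,+\infty)$. By the martingale property, $\pi$ and $\pi'$ are still concentrated on the resulting Borel set, which we again call $\Gamma$. Each fibre $\Gamma_x$ is now contained in $\{x\}$ or has points on both sides of $x$.

The function ${\rm sign}(z)|z|^{\rho-1}$ is negative and decreasing on $(-\infty,0)$, and positive and decreasing on $(0,+\infty)$. A line that meets both branches of its graph has a positive slope, and so meets each of them once. By Lemma \ref{lem:first} with $V=\R\setminus\{0\}$, for $x\notin E$ the fibre $\Gamma_x$ has at most one point on each side of $x$. Its only possible inner point is then $x$.

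Let $y$ be an inner point of $\Gamma_x$ and of $\Gamma_{x'}$, with $x\ne x'$. Suppose first that $x,x'\in E$. Then $y$ is a zero of $k_{x'}-k_x$. This function is real analytic and not affine on each of the three intervals delimited by $x$ and $x'$, so it has countably many zeros. Only countably many $y$ arise in this way.

Suppose now that $x\notin E$, so that $y=x$. If $h(z)=-|z|^\rho$, then $y$ is a strict local maximum of $k_x$ and hence of $\psi$. By Lemma \ref{lem:corner}, only countably many $y$ arise. If $h(z)=|z|^\rho$, let $\theta$ be the probability measure with mean $x$ on the two points of $\Gamma_x\setminus\{x\}$. The function $R=k_{x'}-k_x$ vanishes at $x$, and \eqref{eq:sign} gives
$$0\le\int R\,d\theta-R(x)=\int\left(|z-x'|^\rho-|z-x|^\rho-|x-x'|^\rho\right)\theta(dz).$$
The integrand is negative by strict subadditivity, so this case does not occur.

Hence the common inner points of two fibres form a countable subset of $I$, and Proposition \ref{prop:inner} yields $\pi=\pi'$.
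\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power} $(ii)$]
We minimize the cost $h(y-x)$, where $h(z)=|z|^\rho$ if $\rho\in(1,2)$ and $h(z)=-|z|^\rho$ if $\rho>2$. In both cases $h$ is $C^1$ and $h''(z)$ is a decreasing function of $|z|>0$. Call a triple $z_1<z_2<z_3$ aligned if $h'$ agrees on it with an affine function $T$. In that case there is $w>0$ such that $h'-T$ is decreasing on $(-\infty,-w]$, increasing on $[-w,w]$ and decreasing on $[w,+\infty)$. So $z_1<0<z_3$, the function $h'-T$ has no other zero, and its signs on the four intervals delimited by the triple are $+,-,+,-$.

\textbf{Step 1: two aligned triples cannot satisfy $\tilde z_i<z_i$ for $i=1,2,3$.} Suppose they do, and let $\tilde T,T$ be their affine functions. Then $\tilde T-T=(h'-T)-(h'-\tilde T)$ is positive at $\tilde z_1$ and at $z_3$, and hence on $[\tilde z_1,z_3]$. At $\tilde z_2$ this gives $h'-T>0$. Since $\tilde z_2<z_2$, it follows that $\tilde z_2<z_1$. At $z_1$ it gives $h'-\tilde T<0$. Since $z_1>\tilde z_2$, it follows that $z_1>\tilde z_3>0$, which is false.

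\textbf{Step 2: fibres with three points only meet at corners.} By Lemma \ref{lem:first}, for $x\in{\cal X}\setminus E$ the fibre $\Gamma_x$ has at most three points, and if it has three, then $\Gamma_x-x$ is aligned. Let ${\cal X}_3$ be the set of $x\in{\cal X}\setminus E$ for which it has three. Suppose that $x<x'$ in ${\cal X}_3$ and that $y_0\in\Gamma_x\cap\Gamma_{x'}$ is not a corner of $\psi$. Then $R=k_{x'}-k_x$ satisfies $R(y_0)=R'(y_0)=0$. Moreover $R'$ decreases on $(-\infty,\frac{x+x'}2]$ and increases afterwards. Thus there is $m\in[-\infty,+\infty]$ such that $R(y)$ has the sign of $y-m$ for all $y\ne y_0$. By \eqref{eq:sign}, the points of $\Gamma_{x'}\setminus\{y_0\}$ are at most $m$ and those of $\Gamma_x\setminus\{y_0\}$ are at least $m$. Hence the $i$-th smallest point of $\Gamma_{x'}$ is at most that of $\Gamma_x$, for $i=1,2,3$. The triples $\Gamma_{x'}-x'$ and $\Gamma_x-x$ then contradict Step 1.

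\textbf{Step 3: conclusion.} Let $\pi,\pi'$ be two minimizers and let $N$ be the countable set of corners of $\psi$. Since $\mu(E)=0$, we may discard a negligible set so that $\Delta_x=\pi_x-\pi'_x$ is concentrated on $\Gamma_x$ and annihilates the affine functions, and $x\notin E$. On the Borel set $H=\{x:\Delta_x\ne0\}$, we then have $x\in{\cal X}_3$, and $\Delta_x$ charges the three points of $\Gamma_x$. By Step 2, the map $(x,y)\mapsto y$ is one-to-one on $\Gamma\cap(H\times N^c)$. The restriction of $\pi-\pi'$ to $\R\times N^c$ is concentrated on this set and has second marginal zero, so it vanishes. Hence $\Gamma_x\subset N$ for $\mu$-almost every $x\in H$. By Step 1, a given triple of points of $N$ is the fibre of at most one $x\in{\cal X}_3$. As $\mu$ is atomless, $\mu(H)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
Let $h_\rho(z)=\frac{|z|^\rho-z^2}{\rho-2}$ for $\rho\ne2$ and $h_2(z)=z^2\ln|z|$. For each $\rho>0$, $\pi^\rho$ is the only minimizer of $\int h_\rho(y-x)\pi(dx,dy)$. This follows from Theorem \ref{thm:power} for $\rho\notin\{1,2\}$, from \cite[Theorem 7.3]{BeJu16} for $\rho=1$, and from Theorem \ref{thm:subtwist} and Remark \ref{rk:costs} for $\rho=2$. The map $(\rho,z)\mapsto h_\rho(z)$ is continuous, with polynomial growth in $z$ locally uniformly in $\rho$. So the integral is jointly continuous in $(\rho,\pi)$. As $\Pi_M(\mu,\nu)$ is compact, the unique minimizer is continuous in $\rho$.
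\end{proof}

\subsection{Proofs of the results in Section \ref{sec:HN}}

The proofs of Theorems \ref{thm:rigid} and \ref{thm:tails} rely on two lemmas. The first one parametrizes $\HN$ by the slope of a convex dual function. The description of the dual problem for $\rho=1$ through such a function is due to Hobson and Neuberger \cite{HoNe}.

\begin{lemma}\label{lem:param}
Let $(\mu,\nu)$ be regular. There exist an interval $L=(\alpha,\beta)$, possibly unbounded, an atomless probability measure $\lambda$ on $L$ that charges every subinterval with non-empty interior, and a non-decreasing function $Q:(\alpha,\beta+1)\to\R$, increasing on $L$, with the following properties.
\begin{description}
\item[$(i)$] $X(s)=\int_s^{s+1}Q(t)\,dt$ is an increasing homeomorphism from $L$ onto the interior of the support of $\mu$, $\mu=X\#\lambda$, and $Q(s)<X(s)<Q(s+1)$ for all $s\in L$.
\item[$(ii)$] $f(X(s))=Q(s)$ and $g(X(s))=Q(s+1)$ for $\lambda$-almost every $s$.
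\item[$(iii)$] The branches overlap if and only if $\beta-\alpha>1$. In that case $Q$ is continuous and increasing on $(\alpha,\beta+1)$.
\end{description}
\end{lemma}

We denote the upward and downward moves by
$$U(s)=Q(s+1)-X(s)>0\quad\mbox{and}\quad D(s)=X(s)-Q(s)>0,\qquad\mbox{so that }X'=U+D\mbox{ a.e.}$$
When the branches overlap, $U$ and $D$ are continuous and $X$ is $C^1$. Each point $Q(s)$ with $s\in(\alpha+1,\beta)$ is then reached both from $X(s-1)$ and from $X(s)$. This is the source of the following identity.

\begin{lemma}\label{lem:EL}
Let $(\mu,\nu)$ be regular with overlapping branches. If $r\in\{0,1\}$ or $1+r\in{\cal R}(\mu,\nu)$, then
\begin{equation}\label{eq:EL}
\forall s\in(\alpha+1,\beta),\qquad U(s-1)^r+D(s)^r=\int_{s-1}^s\left(U(t)^r+D(t)^r\right)dt.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:param}]
Apply Lemma \ref{lem:dual} to $c(x,y)=-\frac12|y-x|$ and set $\Psi=\sup_{x\in{\cal X}}(-k_x)$. This function is convex and lower semicontinuous. It is at most $-\psi$ on ${\cal Y}$, and it equals $-k_x$ on $\Gamma_x$. The function $-k_x$ is the maximum of two affine functions, which cross at $x$ and have slopes $s(x)$ and $s(x)+1$ for a Borel map $s(\cdot)$. If $x\in\Gamma_x$, then $\Psi$ has a kink at $x$, which happens for countably many $x$. Since $\mu$ is atomless, for $\mu$-almost every $x$ we have $f(x)<x<g(x)$ and $f(x),g(x)\in\Gamma_x$. The two affine functions then support $\Psi$ at $f(x)$ and $g(x)$. In terms of the Legendre transform $\Psi^*$, and with $s=s(x)$,
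$$f(x)\in\partial\Psi^*(s),\qquad g(x)\in\partial\Psi^*(s+1),\qquad x=\Psi^*(s+1)-\Psi^*(s).$$
The last equality shows that $s(\cdot)$ is one-to-one on a set of full measure, so that $\lambda=s(\cdot)\#\mu$ is atomless. Let $L=(\alpha,\beta)$ be the interior of the convex hull of its support. Then $\Psi^*$ is finite on $(\alpha,\beta+1)$, and we let $Q$ be its right derivative. This gives $\mu=X\#\lambda$. It also gives $(ii)$, because $\Psi^*$ is differentiable outside a countable set.

Suppose that $Q$ is equal to a constant $y$ on $[s,s+1)$ for some $s\in L$. Then $y=X(s)\in I$, since $X$ is non-decreasing and $X(t)\in I$ for $\lambda$-almost every $t$. Both $Q(t)$ and $Q(t+1)$ are at most $y$ for $t<s$, and at least $y$ for $t>s$. So $\HN$ moves no mass across $y$, and $u_\mu(y)=u_\nu(y)$, which is a contradiction. Hence $Q(s)<X(s)<Q(s+1)$ on $L$, and the continuous function $X$ is increasing. As the support of $\mu$ is an interval, $(i)$ follows and $\lambda$ charges every open subinterval of $L$.

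The measure $\nu$ has the same negligible sets as $Q\#\lambda+Q(\cdot+1)\#\lambda$. It has no atom, so $Q$ is increasing on $L$ and on $L+1$. If $\beta-\alpha\le1$, then $Q(s)\le Q(\beta)\le Q(s+1)$ on $L$ and the branches do not overlap. If $\beta-\alpha>1$, then $L\cup(L+1)=(\alpha,\beta+1)$, so $Q$ is increasing on this interval. In particular $Q(s)>Q(t+1)$ for $s$ close to $\beta$ and $t$ close to $\alpha$, and the branches overlap. A jump of $Q$ would leave a gap in the support of $\nu$, so $Q$ is continuous.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:EL}]
The case $r=0$ is trivial. For $r=1$, both sides are equal to $X(s)-X(s-1)$. Suppose now that $\HN$ is a minimizer for the cost $h(y-x)$, where $h(z)=\pm|z|^{1+r}$, and apply Lemma \ref{lem:dual} to this cost. The set $L_0$ of $s\in L$ such that $Q(s),Q(s+1)\in\Gamma_{X(s)}$ has full $\lambda$-measure, so it is dense in $L$. For $s\in L_0$, write $\ell^s=\ell_{X(s)}$ and $k^s=h(\cdot-X(s))-\ell^s$. By \eqref{eq:sign}, for all $s,t\in L_0$,
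\begin{equation}\label{eq:touch}
k^s(y)\le k^t(y)\quad\mbox{for }y\in\{Q(s),Q(s+1)\}.
\end{equation}
So $k^t-k^s$ vanishes at a point between $Q(s)$ and $Q(t)$, and at a point between $Q(s+1)$ and $Q(t+1)$. At these two points, the affine function $\ell^t-\ell^s$ agrees with $h(\cdot-X(t))-h(\cdot-X(s))$.

Let $s\ne t$ in $L_0$ both tend to some $s_0\in L$. The function $h$ is even and $C^1$ away from $0$. Hence $\frac{\ell^t-\ell^s}{t-s}$ converges to the affine function equal to $X'(s_0)h'(D(s_0))$ at $Q(s_0)$ and to $-X'(s_0)h'(U(s_0))$ at $Q(s_0+1)$. It follows that $s\mapsto\ell^s$ extends to a $C^1$ map on $L$. Since $X'(s_0)=Q(s_0+1)-Q(s_0)$, the slope $v(s)$ of $\ell^s$ satisfies
\begin{equation}\label{eq:slope}
v'(s)=-h'(U(s))-h'(D(s)).
\end{equation}
By continuity, \eqref{eq:touch} holds for all $s,t\in L$.

Define $\chi=\inf_{t\in L}k^t$ on $Q((\alpha+1,\beta))$. For $s\in(\alpha+1,\beta)$, \eqref{eq:touch} shows that $k^{s-1}$ and $k^s$ are both equal to $\chi$ at $Q(s)$. They are differentiable at this point, with respective derivatives $h'(U(s-1))-v(s-1)$ and $-h'(D(s))-v(s)$. By Lemma \ref{lem:corner} and the injectivity of $Q$, these derivatives are equal except for countably many $s$. By continuity they are equal for all $s$. Thus $h'(U(s-1))+h'(D(s))=v(s-1)-v(s)$, and \eqref{eq:slope} gives \eqref{eq:EL}.
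\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Every martingale coupling satisfies $\int(y-x)^2\pi(dx,dy)=\int_\R(u_\nu-u_\mu)(t)\,dt$. If $\nu=\mu*\frac12(\delta_{-a}+\delta_a)$, this common value is $a^2$. By Jensen's inequality, the coupling with kernel $\frac12(\delta_{x-a}+\delta_{x+a})$ is then a maximizer for $\rho<2$ and a minimizer for $\rho>2$. Taking $\rho=1$ shows that it is $\HN$.

Conversely, suppose that ${\cal R}(\mu,\nu)$ has at least three elements. Then \eqref{eq:EL} holds for five distinct exponents $r_1,\dots,r_5$. Fix $s\in(\alpha+1,\beta)$. There is a non-zero function $W(z)=\sum_{j=1}^5c_jz^{r_j}$ that vanishes to order two at $U(s-1)$ and at $D(s)$, or to order four if these points coincide, since this amounts to four linear conditions. By induction with Rolle's theorem, a non-zero combination of five distinct real powers has at most four zeros in $(0,+\infty)$, counted with multiplicity. So $W$ has no other zero and does not change sign. By \eqref{eq:EL},
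$$\int_{s-1}^s\left(W(U(t))+W(D(t))\right)dt=W(U(s-1))+W(D(s))=0.$$
Hence the continuous functions $U$ and $D$ take their values in $\{U(s-1),D(s)\}$ on $[s-1,s]$, and are constant there.

The intervals $(s-1,s)$ cover $L$, so $U$ and $D$ are constant on $L$. Then $X'=U+D$ is constant, and $Q$ is affine with slope $U+D$ on $L$ and on $L+1$. These intervals intersect, so $Q$ is affine on $(\alpha,\beta+1)$. Therefore $X(s)=\frac12(Q(s)+Q(s+1))$, that is $U=D$, and $\nu=\mu*\frac12(\delta_{-U}+\delta_U)$.
\end{proof}

The proof of Theorem \ref{thm:tails} under $(i)$ needs one more lemma.

\begin{lemma}\label{lem:Lambda}
Let $\Lambda$ be defined by \eqref{eq:Lambda}. If $\kappa>0$, $r\ne0$ and $\Lambda(r\kappa)=r\Lambda(\kappa)$, then $|r|=1$.
\end{lemma}
\begin{proof}
The function $\Lambda$ is odd and tends to $0$ at $0$. For $w>0$, a direct computation gives
$$\Lambda'(w)=2-\frac{2w(\sinh w-w)}{2w\sinh w-w^2-2\cosh w+2}=1-\frac{\sum_{n\ge2}w^{2n}/(2n)!}{\sum_{n\ge2}(2n-1)w^{2n}/(2n)!}.$$
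The inverse of the last ratio is the mean of $2n-1$ under the weights $w^{2n}/(2n)!$, $n\ge2$. Its derivative with respect to $\ln w$ is the variance of $2n$, which is positive. So $\Lambda$ is strictly convex on $(0,+\infty)$, and $\Lambda(w)/w$ is an increasing function of $|w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails} under $(i)$]
Let $\sigma=\sigma_\nu/\sigma_\mu>1$. All limits are taken as $s\uparrow\beta$, so that $X(s)\to+\infty$.

\textbf{Step 1: $Q(s+1)/X(s)\to\sigma$.} Mass starting from $(-\infty,X(s)]$ ends in $(-\infty,Q(s+1)]$. So $\nu((Q(s+1),+\infty))\le\mu((X(s),+\infty))$, which gives $\liminf Q(s+1)/X(s)\ge\sigma$.

Next we check that $D(s)\to+\infty$. This is clear if $\beta<+\infty$, since $Q(s)\le Q(\beta)$. If $\beta=+\infty$, then $Q(s)\to+\infty$. Choose $\sigma'<\sigma$ and $\tau\in(0,1)$ such that $\sigma'(1-\tau)>1$. For large $s$,
$$Q(s+1-\tau)\ge\sigma'X(s-\tau)\ge\sigma'\int_s^{s+1-\tau}Q(t)\,dt\ge\sigma'(1-\tau)Q(s).$$
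Hence $D(s)=\int_s^{s+1}(Q(t)-Q(s))\,dt\ge\tau(\sigma'(1-\tau)-1)Q(s)\to+\infty$.

The point $X(t)$ moves to $Q(t+1)$ with probability $\frac{D(t)}{Q(t+1)-Q(t)}$. For $t$ close to $\beta$, this probability is at least $1/Q(t+1)$, because $D(t)\ge2$ and $Q(t+1)-Q(t)\le2Q(t+1)$. With H\"older's inequality, we obtain for each $q>1$ a finite constant $C_q$ such that, for $s$ close to $\beta$,
$$\mu((X(s),+\infty))\le\int_{[Q(s+1),+\infty)}y\,\nu(dy)\le C_q\,\nu([Q(s+1),+\infty))^{1-1/q}.$$
Taking logarithms, and then letting $q\to\infty$, gives $\limsup Q(s+1)/X(s)\le\sigma$.

\textbf{Step 2: exponential growth.} Let $\gamma(s)=\frac{Q(s+1)-Q(s)}{X(s)}$, so that $(\ln X)'=\gamma$ a.e. near $\beta$. By Step 1, $\gamma$ is bounded near $\beta$. Since $X(s)\to+\infty$, this forces $\beta=+\infty$, and the branches overlap. Using Step 1 at $s$ and at $s-1$,
$$\gamma(s)=\sigma-\sigma\frac{X(s-1)}{X(s)}+o(1)=\sigma\left(1-\exp\left(-\int_{s-1}^s\gamma(t)\,dt\right)\right)+o(1).$$
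So $\overline\gamma=\limsup\gamma$ and $\underline\gamma=\liminf\gamma$ satisfy $\overline\gamma\le\sigma(1-e^{-\overline\gamma})$ and $\underline\gamma\ge\sigma(1-e^{-\underline\gamma})$. Moreover $\underline\gamma\ge\sigma-1>0$, because $Q(s)<X(s)$. The strictly concave function $w\mapsto\sigma(1-e^{-w})$ has a unique positive fixed point $\kappa$, and we get $\overline\gamma\le\kappa\le\underline\gamma$. Therefore $X(s+t)/X(s)\to e^{\kappa t}$ uniformly in $t\in[-1,0]$, and
$$\frac{U(s)}{X(s)}\to U_\infty=\sigma-1=\frac{e^{-\kappa}-1+\kappa}{1-e^{-\kappa}},\qquad\frac{D(s)}{X(s)}\to D_\infty=1-\sigma e^{-\kappa}=\frac{e^\kappa-1-\kappa}{e^\kappa-1}.$$
Both limits are positive, and $e^\kappa D_\infty/U_\infty=e^{\Lambda(\kappa)}$.

\textbf{Step 3: conclusion.} Suppose that $1+r\in{\cal R}(\mu,\nu)$, so that $r>-1$ and $r\notin\{0,1\}$. Dividing \eqref{eq:EL} by $X(s)^r$ and passing to the limit,
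$$U_\infty^re^{-r\kappa}+D_\infty^r=(U_\infty^r+D_\infty^r)\frac{1-e^{-r\kappa}}{r\kappa}.$$
This rearranges to $(e^\kappa D_\infty/U_\infty)^r=e^{\Lambda(r\kappa)}$, that is $r\Lambda(\kappa)=\Lambda(r\kappa)$. This contradicts Lemma \ref{lem:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails} under $(ii)$]
The function $Q$ is positive and $X(s)\to0$ as $s\downarrow\alpha$. If $\alpha$ were finite, this limit would be $\int_\alpha^{\alpha+1}Q(t)\,dt>0$. So $\alpha=-\infty$ and the branches overlap. All limits are now taken as $s\to-\infty$.

Mass starting from $[X(s),+\infty)$ ends in $[Q(s),+\infty)$, so $F_\nu(Q(s))\le F_\mu(X(s))$. The assumption on the quantile functions then gives $Q(s)=o(X(s))$. Hence $D(s)\sim X(s)$, while $X(s-1)$, $U(s-1)$ and $D(s-1)$, which are smaller than $Q(s)$, are $o(X(s))$. Let $\eta=U/X$. Since $X'/X=\eta+D/X$,
\begin{equation}\label{eq:J}
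J(s):=\int_{s-1}^s\eta(t)\,dt=\ln\frac{X(s)}{X(s-1)}+O(1)\longrightarrow+\infty.
\end{equation}
Suppose that $1+r\in{\cal R}(\mu,\nu)$, and let $\Phi(s)$ denote the right-hand side of \eqref{eq:EL}. It is a $C^1$ function, with $\Phi'(s)=U(s)^r+D(s)^r-U(s-1)^r-D(s-1)^r$.

\textbf{Case $r>0$.} By \eqref{eq:EL}, $\Phi(s)\sim X(s)^r$. Also $\Phi'(s)=X(s)^r(\eta(s)^r+1+o(1))$, so that $\Phi'/\Phi\sim\eta^r+1$. Integrating over $[s-1,s]$ and using \eqref{eq:J},
$$\int_{s-1}^s\left(\eta(t)^r+1\right)dt\sim\ln\frac{\Phi(s)}{\Phi(s-1)}\sim rJ(s).$$
By Jensen's inequality, the left-hand side is at least $J(s)^r$ if $r>1$, and at most $J(s)^r+1$ if $r<1$. Both are incompatible with $J(s)\to+\infty$.

\textbf{Case $-1<r<0$.} Since $U(s)=o(D(s+1))$, \eqref{eq:EL} gives $\Phi(s+1)\sim U(s)^r$. Let $Z(s)=\Phi(s+1)^{1/r}$ and $\zeta=Z/X$, so that $\zeta\sim\eta$. There is $s_0$ such that, for $s\le s_0$,
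$$\frac{Z'(s)}{Z(s)}\le\frac{U(s)^r+D(s)^r}{|r|\,\Phi(s+1)}\le\frac2{|r|}\left(1+\zeta(s)^{|r|}\right)\quad\mbox{and}\quad\frac{X'(s)}{X(s)}\ge\frac{\zeta(s)}2.$$
As $|r|<1$, there is $M>0$ such that $\zeta'(s)\le-\zeta(s)^2/4$ whenever $s\le s_0$ and $\zeta(s)\ge M$. If $\zeta(s_1)>M$ for some $s_1\le s_0$, then $\zeta>M$ on $(-\infty,s_1]$ and $(1/\zeta)'\ge\frac14$ on this half-line. This is impossible for a positive function. So $\zeta$, and with it $\eta$, is bounded near $-\infty$, which contradicts \eqref{eq:J}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeHePe13}
M.~Beiglb\"ock, P.~Henry-Labord\`ere, and F.~Penkner.
Model-independent bounds for option prices: a mass transport approach.
{\em Finance and Stochastics}, 17(3):477--501, 2013.

\bibitem{BeHeTo}
M.~Beiglb\"ock, P.~Henry-Labord\`ere, and N.~Touzi.
Monotone martingale transport plans and Skorokhod embedding.
{\em Stochastic Processes and their Applications}, 127(9):3005--3013, 2017.

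\bibitem{BeJu16}
M.~Beiglb\"ock and N.~Juillet.
On a problem of optimal transport under marginal martingale constraints.
{\em Annals of Probability}, 44(1):42--106, 2016.

\bibitem{BeNuTo}
M.~Beiglb\"ock, M.~Nutz, and N.~Touzi.
Complete duality for martingale optimal transport on the line.
{\em Annals of Probability}, 45(5):3038--3074, 2017.

\bibitem{CaMa}
L.~Campi and C.~Martini.
On the support of extremal martingale measures with given marginals: the countable case.
arXiv:1607.07197, 2016.

\bibitem{ChMcNe}
P.-A.~Chiappori, R.~J.~McCann, and L.~P.~Nesheim.
Hedonic price equilibria, stable matching, and optimal transport: equivalence, topology, and uniqueness.
{\em Economic Theory}, 42(2):317--354, 2010.

\bibitem{DeM}
H.~De March.
Local structure of multi-dimensional martingale optimal transport.
arXiv:1805.09469, 2018.

\bibitem{GKL}
N.~Ghoussoub, Y.-H.~Kim, and T.~Lim.
Structure of optimal martingale transport plans in general dimensions.
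{\em Annals of Probability}, 47(1):109--164, 2019.

\bibitem{HeTo}
P.~Henry-Labord\`ere and N.~Touzi.
An explicit martingale version of the one-dimensional Brenier theorem.
{\em Finance and Stochastics}, 20(3):635--668, 2016.

\bibitem{HeWi}
K.~Hestir and S.~C.~Williams.
Supports of doubly stochastic measures.
{\em Bernoulli}, 1(3):217--243, 1995.

\bibitem{HoKl}
D.~Hobson and M.~Klimmek.
Robust price bounds for the forward starting straddle.
{\em Finance and Stochastics}, 19(1):189--214, 2015.

\bibitem{HoNe}
D.~Hobson and A.~Neuberger.
Robust bounds for forward start options.
{\em Mathematical Finance}, 22(1):31--56, 2012.

\bibitem{JoSh}
B.~Jourdain and K.~Shao.
Non-decreasing martingale couplings.
arXiv:2305.00565, 2023.

\bibitem{Lim}
T.~Lim.
Optimal martingale transport between radially symmetric marginals in general dimensions.
{\em Stochastic Processes and their Applications}, 130(4):1897--1912, 2020.

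\bibitem{St65}
V.~Strassen.
The existence of probability measures with given marginals.
{\em Annals of Mathematical Statistics}, 36(2):423--439, 1965.

\end{thebibliography}
\end{document}
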